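# Two-peak nodal solutions from the second eigenvalue: a short proof of the Clapp–Micheletti theorem

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$, and let $2<p<2^*$. We study
$$-\varepsilon^2\Delta_g u+u=|u|^{p-2}u\quad\text{on }M.\tag{1}$$

Let $U\in H^1(\mathbb R^n)$ be the positive radial solution of $-\Delta U+U=U^{p-1}$. Fix $R$ smaller than the injectivity radius, and a smooth radial cut-off $0\le\chi\le1$ equal to $1$ on $B(0,R/2)$ and to $0$ outside $B(0,R)$. Put
$$W_x=U(\varepsilon^{-1}\exp_x^{-1}(\cdot))\,\chi(\exp_x^{-1}(\cdot)),\qquad \|u\|^2=\varepsilon^{-n}\int_M(\varepsilon^2|\nabla u|^2+u^2)\,d\mu_g .$$

Let $C(M)$ be the space of unordered pairs of distinct points of $M$. We write $\operatorname{cat}X$ for the least number of open sets, each contractible in $X$, that cover $X$. We write $\operatorname{cupl}X$ for the least $k$ such that all $k$-fold products in $\widetilde H^*(X;\mathbb Z/2)$ vanish. Classically, $\operatorname{cat}\ge\operatorname{cupl}$.

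**Theorem.** *For all small $\varepsilon>0$, equation (1) has at least $\operatorname{cat}C(M)\ge\operatorname{cupl}C(M)$ pairs $\pm u$ of sign-changing solutions with the following properties. All limits are as $\varepsilon\to0$, uniformly over these solutions.*

**(a)** *$u$ has a unique positive local maximum, at a point $Q$, and a unique negative local minimum, at a point $q$. In particular, $u$ has exactly two nodal domains.*

**(b)** *For each $T>0$, $u(\exp_Q(\varepsilon z))\to U(z)$ and $u(\exp_q(\varepsilon z))\to-U(z)$ in $C^2(B(0,T))$.*

**(c)** *There are $c,\nu>0$ and $\sigma(\varepsilon)\to0$ such that, for every $T>0$,*
$$\sup_{M\setminus B_g(Q,\varepsilon T)}u<ce^{-\nu T}+\sigma(\varepsilon),\qquad \inf_{M\setminus B_g(q,\varepsilon T)}u>-ce^{-\nu T}-\sigma(\varepsilon).$$

**(d)** *$\|u-W_Q+W_q\|\to0$.*

With the cup-length bound, this is the main theorem of Clapp and Micheletti [CM, Theorem 1.1]. Its printed wording needs two corrections, both made above.

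- In [CM] the cut-off is printed as $\chi(\varepsilon^{-1}\exp_x^{-1})$, which would make (d) contradict (b). Our cut-off is the one used in the proof of [CM, Lemma 4.7].
- The words "positive" and "negative" are missing from (a) in [CM]. The proof there uses $|u|\ge1$ at the extrema, so it treats exactly the extrema named above. Without these words the theorem is false. We prove this in the appendix, which is not needed for the proof of the Theorem.

### Previous proofs

Bartsch and Weth [BW] related nodal solutions of a Dirichlet problem to configuration spaces. The proof in [CM] follows the method of Bartsch, Clapp and Weth [BCW]. Dávila, Barrantes and Munive [DBM] use the same scheme, with a Riemannian centre of mass, for a Yamabe-type variant of (1). This is the simplest earlier approach I know.

The difficulty is that the nodal Nehari set is not a $C^1$ manifold in $H^1$. In [CM] it is replaced by a set defined implicitly through the gradient flow and invariant neighbourhoods of the positive and negative cones. Concentration on this set is proved using an Ekeland principle and Weth's energy gap for nodal solutions in $\mathbb R^n$. No map from $C(M)$ into the set is available, so its cohomology is detected by Dold's fixed point transfer. A further blow-up analysis gives the profile.

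### What is new

We take the weight $V$, proportional to $|u|^{p-2}$, as the unknown. We show that an explicit functional of $V$ is bounded below, is $C^1$ near its infimum, and has low critical points that give pairs of nodal solutions. Ordinary Lusternik–Schnirelmann theory then applies, with no constraint and no group action.

None of the machinery in the preceding subsection is needed, nor is nondegeneracy of the linearized equation or a Lyapunov–Schmidt reduction. One compactness lemma gives both the count and the profile, and the count improves from cup-length to category.

Obtaining one nodal solution by optimizing a second eigenvalue is an idea of Ammann and Humbert [AH], as is the argument for inequality (4). See also [CP]. The category comparison follows the scheme used for positive solutions in [BBM]. The truncated barycentre is in the style of [CeP, Pe], and Lemma 1 is a standard concentration-compactness argument [L].

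## 2. Conventions and classical tools

In Sections 2–4, **distances, balls, integrals and normal coordinates refer to the metric $\varepsilon^{-2}g$**, unless marked with $g$. Equation (1) becomes $Lu=|u|^{p-2}u$ with $L=-\Delta+1$, and $\|\cdot\|$ is the usual $H^1$ norm. We write $|\cdot|_s$ for the $L^s$ norm and set
$$r=\frac p{p-2}>\frac n2,\qquad \frac1r+\frac2p=1,\qquad m=\int_{\mathbb R^n}U^p=\|U\|^2 .$$

Besides standard elliptic estimates and the Brezis–Lieb lemma, we use three classical facts.

**(F1)** [GNN, K, L] The infimum of $\|w\|^2/|w|_p^2$ on $H^1(\mathbb R^n)$ is $S=m^{1/r}$. Its nonnegative minimizers are the positive multiples of translates of $U$. The function $U$ and its first two derivatives decay exponentially. The only critical point of $U$ is its maximum at $0$, where $D^2U(0)=\frac1n(U(0)-U(0)^{p-1})\,\mathrm{Id}<0$.

**(F2)** For $P\in L^r(M)$, the lowest eigenvalue of $-\Delta+P$ is simple and has a positive eigenfunction.

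**(F3)** [Pa] Let $I$ be continuous and bounded below on a Banach space, and $C^1$ on $\Omega=\{I<\delta\}$. Suppose every sequence in $\Omega$ with $I'\to0$ has a subsequence converging in the Banach space. Then $I$ has at least $\operatorname{cat}\Omega$ critical points in $\Omega$.

Fact (F3) is the Lusternik–Schnirelmann theorem for a sublevel set. The descending flow stays in closed sets $\{I\le a\}\subset\Omega$, so smoothness outside $\Omega$ plays no role.

Unless stated otherwise, a *sequence* is indexed by values $\varepsilon\to0$, and the index is suppressed. Points $x,y$ *diverge* if $d(x,y)\to\infty$.

In normal coordinates on $B(x,R/\varepsilon)$, the metric is uniformly comparable to the Euclidean metric and converges to it smoothly on compact sets. Hence $\|W_x\|^2\to m$ and $\int W_x^p\to m$ uniformly in $x$, with uniformly small tails. Cross terms between $W_x$ and $W_y$ tend to $0$ when $x,y$ diverge. If $d(x,y)$ is bounded, $\int W_xW_y$ stays bounded away from $0$.

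**Lemma 1.** *We have $S_\varepsilon:=\inf_{v\ne0}\|v\|^2/|v|_p^2\to S$. If a sequence $v\ge0$ satisfies $\int v^p=m$ and $\|v\|^2\to m$, then $\|v-W_x\|\to0$ for suitable points $x$.*

*Proof.* Cover $M$ by unit balls with uniformly bounded overlap, and apply the Sobolev inequality on each. This gives
$$\int|v|^p\le C\|v\|^2\sup_y|v|_{L^p(B(y,1))}^{p-2}.\tag{2}$$
Thus $s:=\liminf S_\varepsilon>0$. Testing with $W_x$ gives $\limsup S_\varepsilon\le S$.

Take any sequence $v\ge0$ with $\int v^p=m$ and $\|v\|^2/|v|_p^2\to s$. By (2), there are points $y$ such that a subsequence of $v\circ\exp_y$ converges, weakly in $H^1_{\rm loc}$ and almost everywhere, to a nonzero $w\ge0$ in $H^1(\mathbb R^n)$. Write $\int w^p=am$, where $0<a\le1$.

Let $\tilde w=(\chi(\varepsilon\,\cdot)w)\circ\exp_y^{-1}$. Weak convergence and the Brezis–Lieb lemma give
$$\|v\|^2=\|w\|^2+\|v-\tilde w\|^2+o(1),\qquad \int|v-\tilde w|^p\to(1-a)m .$$
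Consequently $s\ge Sa^{2/p}+s(1-a)^{2/p}$. Since $S\ge s>0$ and $2/p<1$, this forces $a=1$ and $s=S$.

It follows that $w$ is a minimizer and that $\|v-\tilde w\|\to0$. By (F1), $w=U(\cdot-z)$ for some $z$, so $\|v-W_{\exp_yz}\|\to0$. The argument applies to every subsequence, so $\min_x\|v-W_x\|\to0$ along the whole sequence. ∎

## 3. A functional of the weight

For $V\in L^r(M)$, of any sign, put
$$\mu=\mu(V)=\sup_{\substack{F\subset H^1\\ \dim F=2}}\ \min_{\phi\in F\setminus\{0\}}\frac{\int V\phi^2}{\|\phi\|^2}.$$
The operator $L^{-1}V$ is compact and self-adjoint on $H^1$. So $\mu\ge0$, and if $\mu>0$ it is the second largest eigenvalue of $L^{-1}V$, counted with multiplicity. By Hölder's inequality, $\mu$ is Lipschitz in $V$ and $\mu\le|V|_r/S_\varepsilon$.

Our functional is
$$\boxed{\,I(V)=\frac1{2m}\int|V|^r-r\,\mu(V)+r-1.\,}$$
It is continuous, coercive and bounded below.

Suppose $\mu>0$. A *second eigenfunction* is a nonzero solution of $\mu L\phi=V\phi$. Every such $\phi$ changes sign. Indeed, the quadratic form of $L-V/\mu$ is nonpositive on a plane, so by (F2) its lowest eigenvalue is negative. Hence $\phi$ is $L^2$-orthogonal to a positive function.

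Let $v_\pm$ be the positive multiples of $\phi^\pm=\max(\pm\phi,0)$ with $\int v_\pm^p=m$. Testing the equation with $v_\pm$ gives
$$\mu\|v_\pm\|^2=\int Vv_\pm^2\le|V|_{L^r(\{\pm\phi>0\})}\,|v_\pm|_p^2 .\tag{3}$$
Write $E(v)=(\|v\|^2/|v|_p^2)^r$. Taking $r$-th powers in (3) and adding, we obtain
$$\mu^r\big(E(v_+)+E(v_-)\big)\le\int|V|^r.\tag{4}$$

**Lemma 2.** *Let $V$ be a sequence with $\limsup I(V)\le0$. Then $\mu\to1$, and the following hold for any choice of second eigenfunctions $\phi$.*

1. *$E(v_\pm)\to m$, and there are diverging points $x_+,x_-$ with $\|v_\pm-W_{x_\pm}\|\to0$ and $\int VW_{x_\pm}^2\to m$.*
2. *If $y_+,y_-$ diverge and $\int VW_{y_\pm}^2\to m$, then the unordered pairs $\{y_+,y_-\}$ and $\{x_+,x_-\}$ stay a bounded distance apart.*
3. *The eigenvalue $\mu$ is eventually simple.*

*Proof.* (1) Since $\mu\le C|V|_r$ and $r>1$, both $|V|_r$ and $\mu$ are bounded. Write
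$$I(V)=\Big[\frac1{2m}\int|V|^r-\mu^r\Big]+\big[\mu^r-r\mu+r-1\big].$$
By Lemma 1, $E\ge m-o(1)$. So the first bracket is at least $-o(1)$, by (4) if $\mu>0$ and trivially if $\mu=0$. The second bracket is nonnegative and vanishes only at $\mu=1$.

Hence $\mu\to1$ and $\int|V|^r\to2m$, and (4) gives $E(v_\pm)\to m$. Lemma 1 now provides the points $x_\pm$. They diverge because $v_+v_-=0$. The equality in (3) gives $\int VW_{x_\pm}^2\to m$.

(2) Suppose that $y=y_+$ or $y=y_-$ diverges from both $x_+$ and $x_-$ along a subsequence. Hölder's inequality gives the contradiction
$$3m=\lim\int V\,(W_{x_+}^2+W_{x_-}^2+W_y^2)\le(2m)^{1/r}(3m)^{2/p}<3m .$$
So each of $y_\pm$ stays near one of $x_\pm$. Since $y_+,y_-$ diverge, they cannot stay near the same one.

(3) Otherwise, along a subsequence, there are second eigenfunctions $\psi$ with $\int|\psi|^p=m$ and $\int\psi\,(W_{x_+}-W_{x_-})=0$. Apply parts 1 and 2 to $\psi$, changing its sign if necessary. We get
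$$\psi=aW_{y_+}-bW_{y_-}+o(1)\quad\text{in }H^1,$$
where $a,b\ge0$, $a^p+b^p=1$, and $d(x_\pm,y_\pm)$ is bounded. Then
$$0=a\int W_{x_+}W_{y_+}+b\int W_{x_-}W_{y_-}+o(1).$$
This is impossible, because both integrals are bounded below by a positive constant. ∎

## 4. Proof of the Theorem

### Step 1. A low sublevel set

Let $K=\{\{x,y\}\in C(M):d_g(x,y)\ge R\}$. This is a deformation retract of $C(M)$: push any closer pair apart along its geodesic, symmetrically about the midpoint, until its $g$-distance is $R$.

Define the continuous map
$$\iota:K\to L^r(M),\qquad \iota\{x,y\}=W_x^{p-2}+W_y^{p-2}.$$
For $V=\iota\{x,y\}$, the following limits are uniform on $K$. First, $\int V^r\to2m$. Second, on the plane with basis $W_x,W_y$, both quadratic forms $\int V\phi^2$ and $\|\phi\|^2$ have matrix $m\,\mathrm{Id}+o(1)$. Thus $\mu\ge1-o(1)$ and $I(V)\le o(1)$.

We may therefore choose $\delta_\varepsilon\to0$ so that
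$$\iota(K)\subset\Omega:=\{I<\delta_\varepsilon\}.$$
Lemma 2 applies to every sequence $V\in\Omega$, so its conclusions hold uniformly on $\Omega$. In particular, for small $\varepsilon$, the eigenvalue $\mu$ is positive and simple throughout $\Omega$.

### Step 2. Critical points

Fix such an $\varepsilon$. A simple isolated eigenvalue depends smoothly on the operator. Locally, so does its eigenfunction $\phi$, normalized by $\|\phi\|^2=2m$. Moreover, $\mu'(V)h=\frac1{2m}\int h\phi^2$. Hence $I$ is $C^1$ on $\Omega$, with
$$I'(V)=\frac r{2m}\big(|V|^{r-2}V-\phi^2\big)\in L^{p/2}=(L^r)^*.$$

At a critical point, $V=|\phi|^{p-2}$. Therefore
$$u=\pm\mu^{-1/(p-2)}\phi$$
is a pair of sign-changing solutions of (1). Different critical points give different pairs, since $V=(\sqrt{2m}\,|u|/\|u\|)^{p-2}$.

Suppose $V_j\in\Omega$ and $I'(V_j)\to0$. By Rellich's theorem, a subsequence of $\phi_j^2$ converges in $L^{p/2}$. So does $|V_j|^{r-2}V_j$, and therefore $V_j$ converges in $L^r$ along this subsequence. By (F3), we obtain at least $\operatorname{cat}\Omega$ pairs of solutions.

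### Step 3. The category of $\Omega$

Embed $M$ smoothly in $\mathbb R^N$, and let $\pi$ be the projection onto $M$ from a tubular neighbourhood. Fix $T_0$ with $\int_{B(0,T_0)}U^p>m/2$. For $V\in\Omega$ put
$$h_\pm(\xi)=\Big(\int_{B(\xi,T_0)}v_\pm^p-\frac m2\Big)^+,\qquad b_\pm=\pi\bigg(\frac{\int\xi\,h_\pm(\xi)\,d\xi}{\int h_\pm(\xi)\,d\xi}\bigg).$$

By Lemma 2(1), the continuous function $h_\pm$ is positive at $x_\pm$ for small $\varepsilon$. Two balls that each carry more than half of the mass must meet, so $h_\pm$ vanishes outside $B(x_\pm,2T_0)$. Hence $b_\pm$ is well defined and $d(b_\pm,x_\pm)\le C$. Since $x_+,x_-$ diverge, $b_+\ne b_-$.

Locally, $\phi$ depends continuously on $V$, and replacing $\phi$ by $-\phi$ swaps $b_+$ and $b_-$. We thus obtain a continuous map
$$\beta:\Omega\to C(M),\qquad\beta(V)=\{b_+,b_-\}.$$

By Lemma 2(2), $\beta(\iota\{x,y\})$ is within $g$-distance $O(\varepsilon)$ of $\{x,y\}$, uniformly on $K$. Moving the two points along short geodesics gives a homotopy from $\beta\circ\iota$ to the inclusion $K\hookrightarrow C(M)$, which is a homotopy equivalence. So $\Omega$ homotopically dominates $C(M)$, and
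$$\operatorname{cat}\Omega\ge\operatorname{cat}C(M).$$

### Step 4. The profile

Let $u$ be any sequence of the solutions from Step 2. Each is a second eigenfunction of its weight. Since $\|u^\pm\|^2=\int(u^\pm)^p$, Lemma 2(1) gives $\int(u^\pm)^p=E(u^\pm)\to m$. Thus $u^\pm=(1+o(1))v_\pm$, and
$$\Phi:=u-W_{x_+}+W_{x_-}\to0\quad\text{in }H^1 .$$

The potential $|u|^{p-2}$ is bounded in $L^r$, and $r>n/2$. Local elliptic estimates therefore bound $u$ uniformly in $L^\infty$, and then in $C^{2,\alpha}$ on all unit balls. The functions $W_x$ obey the same bounds. By interpolation,
$$\Phi\to0\quad\text{in }C^2(M).\tag{5}$$

At a positive local maximum, the equation gives $u\ge1$. By (5), every such point lies in a ball of fixed radius about $x_+$. On that ball, $u\circ\exp_{x_+}\to U$ in $C^2$. By (F1), $u$ has exactly one critical point $Q$ there, and $d(Q,x_+)\to0$. The global maximum of $u$ is positive, so it is attained at $Q$.

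The same argument for $-u$ gives $q$. Each nodal domain contains a positive local maximum or a negative local minimum, so there are exactly two. This proves (a).

Since $d(Q,x_+)+d(q,x_-)\to0$, we may replace $x_+,x_-$ by $Q,q$ in the definition of $\Phi$. This proves (d), and (5) then gives (b). Finally, (c) follows from the exponential decay of $U$ and
$$-W_q-|\Phi|_\infty\le u\le W_Q+|\Phi|_\infty .$$
The proof is complete. ∎

## Appendix. The signs in (a) cannot be omitted

This appendix only justifies the correction to (a). Distances again refer to $g$.

**Proposition.** *There are an exponent $p>2$ and a metric on $S^2$ with the following property. In every sequence of solutions satisfying (b) and (c), with $\varepsilon\to0$, the solutions eventually have a positive local minimum or a negative local maximum.*

Such an extremum is additional to the global maximum and minimum. The proof uses (c) only for one large fixed $T$.

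*Proof.* On any closed surface, balls of radius $O(\varepsilon)$ are nearly Euclidean for small $\varepsilon$. This gives absolute constants $\alpha,H>0$ for which the following estimates hold.

**(D)** If $\varepsilon^2\Delta u=ku$ with $k\ge\frac12$ in an open set $O$, then
$$|u(a)|\le2e^{-\alpha d(a,\partial O)/\varepsilon}\max_{\partial O}|u|\qquad(a\in O).$$
To see this, compare with $1+d(a,\cdot)^2/(10\varepsilon^2)$ on $B(a,\varepsilon)$ and iterate.

**(H)** If $h>0$ and $\varepsilon^2\Delta h\le h$ in the $10\varepsilon$-neighbourhood of a path of length $\ell$ from $a$ to $b$, then the mean of $h$ on $B(a,\varepsilon)$ is at most $Ce^{H\ell/\varepsilon}\inf_{B(b,\varepsilon)}h$. This is the iterated weak Harnack inequality. If also $\Delta h\ge0$ there, the mean may be replaced by $h(a)$.

Fix $p>2$ and $A\ge4$ with $(p-1)\alpha>H$ and $A\alpha>H$.

**The surface.** Choose nine points $P_j$ on the round sphere, no three on a great circle. Change the metric inside the closed discs $F_j$ of small radius $\eta$ about them. Do this so that each $F_j$ has diameter $O(\eta)$ and contains a flat cylinder of circumference $\eta$ and length $3A\eta$, closed off by a cap.

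Let $D_j$ be the cap together with the adjacent two thirds of the cylinder. A shortest path between points outside $F_j$ misses $D_j$, because going around $\partial F_j$ is shorter.

Suppose that, for arbitrarily small $\eta$, some sequence satisfies (b) and (c) but has no extremum of the stated kind. Fix such an $\eta$. By (b), $d(Q,q)/\varepsilon\to\infty$. By (b), (c) and (D),
$$|u|\le Ce^{-\alpha d(\cdot,\{Q,q\})/\varepsilon}.\tag{6}$$
Pass to a subsequence with $Q\to x$ and $q\to y$. If $x=y$, assume also that the unit direction from $q$ to $Q$ tends to a vector $\omega$. We consider only indices $j$ with $x,y\notin F_j$.

**1. The solution has a zero in $D_j$.** Otherwise, say $u>0$ there. Let $\Sigma$ be the cross-section at distance $A\eta$ from the cap. By (D) and (H), on the cap we have
$$u\le Ce^{(H-A\alpha)\eta/\varepsilon}\min_\Sigma u<\min_\Sigma u .$$
This produces a positive local minimum, contrary to assumption. So, along a subsequence, there are zeros $\xi\to\xi_j\in D_j$.

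**2. The two peaks balance at this zero.** Let $G$ be the Green function of $-\varepsilon^2\Delta+1$, and put $h=G(\xi,\cdot)$. Since $u(\xi)=0$,
$$\int h\,(u^+)^{p-1}=\int h\,(u^-)^{p-1}.$$
By (b) and Harnack's inequality, the left side is at least $c\varepsilon^2h(Q)$.

For each fixed $T$, $u^-$ eventually vanishes on $B(Q,T\varepsilon)$. Sum over $\varepsilon$-balls, using (6), (H) and $(p-1)\alpha>H$. This bounds the right side by $\varepsilon^2(Ch(q)+o(1)h(Q))$. By symmetry,
$$h(Q)\asymp h(q).\tag{7}$$

**3. Consequences for geodesics.** Taking the Laplace transform of the classical short-time heat kernel asymptotics [V, M] gives two facts:

- $G=e^{-(d+o(1))/\varepsilon}$, locally uniformly off the diagonal;
- $G\asymp\varepsilon^{-3/2}e^{-d/\varepsilon}$ when $d$ lies in a compact subset of $(0,\operatorname{inj}M)$.

If $x\ne y$, then (7) yields $d(x,\xi_j)=d(y,\xi_j)$.

If $x=y$, we claim that some shortest geodesic from $x$ to $\xi_j$ has initial direction $\theta$ with $\theta\cdot\omega\le0$. By symmetry, some such geodesic then has $\theta\cdot\omega\ge0$.

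If the claim fails, compactness gives $\kappa>0$ with $\theta\cdot\omega>\kappa$ for all these geodesics. On a small fixed circle $\zeta=\exp_x(\rho\theta)$ we have
$$d(\zeta,q)-d(\zeta,Q)=(\theta\cdot\omega+o(1))\,d(Q,q).$$
So $G(\zeta,q)\le\tau G(\zeta,Q)$, with $\tau\to0$, off the arc $\Gamma=\{\theta\cdot\omega\le\kappa\}$.

No shortest geodesic from $x$ to $\xi_j$ meets $\Gamma$, so $\rho+d(\Gamma,\xi_j)>d(x,\xi_j)$. Slightly scaling down and smoothing $\rho+d(\Gamma,\cdot)$ gives a smooth $f$ with
$$|\nabla f|<1,\qquad f<\rho\ \text{ on }\Gamma,\qquad f(\xi_j)>d(x,\xi_j).$$
For small $\varepsilon$, $e^{-f/\varepsilon}$ is a supersolution. The maximum principle gives
$$G(\cdot,q)\le\tau G(\cdot,Q)+e^{-f/\varepsilon}\quad\text{outside }B(x,\rho).$$
Evaluating at $\xi$ yields $h(q)=o(h(Q))$. This contradicts (7) and proves the claim.

**4. A contradiction with planarity.** Let $\gamma_j$ consist of shortest geodesics from $\xi_j$ to $x$ and to $y$. If $x=y$, use the two just found.

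The curves $\gamma_j$ meet one another only at $x$ and $y$. Indeed, each misses the other sets $D_i$ under consideration, and shortest geodesics do not branch. When $x\ne y$, we also use that points of $[x,\xi_j)$ are strictly closer to $x$ than to $y$, and vice versa.

If $x=y$, discard the at most two indices that use a direction perpendicular to $\omega$. Then split $x$ into two nearby points, one on each side of $\omega^\perp$. In either case we have at least six simple arcs with common endpoints that are otherwise disjoint.

Now let $\eta\to0$. The distance functions converge uniformly to the round distance. Along a subsequence, the six indices are fixed, $x\to x_0$ and $y\to y_0$. If $x_0\ne y_0$, six of the $P_j$ lie on the great circle bisecting $x_0$ and $y_0$, a contradiction.

Suppose $x_0=y_0$. At most one $P_j$ equals $\pm x_0$. Among the other five, three lie on distinct meridians from $x_0$. Their arcs lie in shrinking neighbourhoods of the segments $[x_0,P_j]$. Continuing along its meridian, each of these arcs can be joined to $-x_0$ without meeting the other two.

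But the three arcs form a theta graph in $S^2$. Two of them bound the face containing $-x_0$ and separate that point from the third. This is a contradiction. ∎
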